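# Global existence of weak solutions to the 3D axisymmetric Euler equations without swirl for measure-valued vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible Euler equations in $\mathbb R^3$ for axisymmetric flows without swirl. We prove that a global weak solution exists whenever $\omega_0^\theta/r$ is a finite measure, with no condition on its sign, its support or the kinetic energy. The total variation of $\omega^\theta/r$ exceeds its initial value by an arbitrarily small amount. For data of finite energy, we also construct a solution that satisfies the energy inequality and whose vorticity remains a Radon measure. This settles the existence problem for axisymmetric vortex sheets in the class of distributional solutions.

## 1. Introduction and main results

We consider the Cauchy problem
$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla \mathsf p=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0 \tag{1.1}$$
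in $\mathbb R^3$ for axisymmetric flows without swirl, $u=u_r(t,r,z)e_r+u_z(t,r,z)e_z$. The vorticity of such a flow is $\omega=\omega^\theta e_\theta$, and smooth solutions transport the quantity $\xi=\omega^\theta/r$.

This transport structure gives global regularity for regular data [19]. For rougher data, weak solutions were obtained by compactness. We refer to Chae and Kim [4], to Chae and Imanuvilov [3] for finite energy and $\xi_0\in L(\log L)^\alpha$ with $\alpha>1/2$, and to Jiu, Wu and Yang [14] for finite energy and $\xi_0\in L^1\cap L^p$ with $p>1$. Jiu, Liu and Niu [13] removed the energy assumption from the last result. Nobili and Seis [17] later studied renormalization and energy conservation in this class.

Vortex sheets, for which $\xi_0$ is only a measure, are out of reach of these arguments. In the plane, Delort [7] proved existence for sheets of one sign. He also showed that the axisymmetric case is different: approximations with nonnegative vorticity either converge strongly or have a limit that is not a solution [8]; see also Jiu and Xin [15]. To our knowledge, existence has remained open for general $\xi_0\ge0$, and even for general $\xi_0\in L^1$ of finite energy.

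Convex integration, introduced for (1.1) by De Lellis and Székelyhidi [6], offers another route. It has been applied to particular axisymmetric data by Brkic and Wiedemann [1], and to circular filaments by Gancedo, Hidalgo-Torné and Mengual [12], without bounds on the vorticity. Bruè, Colombo and Kumar [2] constructed flows on $\mathbb T^2$ with integrable vorticity. Building on their scheme, Li [16] recently solved the planar vortex sheet problem for compactly supported signed measures in $H^{-1}$; his theorem does not assert an energy inequality. Demmel and Wiedemann [9] obtained solutions satisfying the energy inequality for all $L^2$ data on the torus, with no control of vorticity or symmetry.

In this paper we treat every finite measure $\xi_0$. Three difficulties arise.

First, in the plane a Reynolds stress is made positive by adding a multiple of the identity. Here this creates an $e_\theta\otimes e_\theta$ component, which no swirl-free velocity can produce. We remove it with an explicit stress that is positive definite in the meridian plane and whose divergence is a gradient (Lemma 2.3).

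Second, our data have no moments and need not have locally finite energy. We regularize them with a viscosity that vanishes at $t=0$ and decays in space.

Third, the energy inequality requires perturbations that waste almost no energy, and these carry large vorticity. We quantify this trade-off and select a relaxed solution for which the cost stays bounded.

Several ideas come from earlier work. Cancelling a stress by the time average of one concentrated moving block, with a temporal corrector, is due to [2], where it is also noted that jets can reach $L^1$ vorticity. Accelerating jets appear in [5]. The use of such a scheme for vortex sheets is due to [16]. Restarting relaxed solutions, taking convex combinations, and mollifying at a time-dependent scale are the devices of [9].

**Definition 1.1.** Let $u_0\in L^1_{\rm loc}$. A divergence-free field $u\in L^2_{\rm loc}([0,\infty)\times\mathbb R^3)$ is a *global weak solution* of (1.1) if
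$$\int_0^\infty\!\!\int_{\mathbb R^3}\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi\big)\,dx\,dt+\int_{\mathbb R^3}u_0\cdot\varphi(0)\,dx=0$$
for every divergence-free $\varphi\in C_c^\infty([0,\infty)\times\mathbb R^3)$.

Throughout, $\xi_0$ is an axisymmetric signed measure on $\{r>0\}\subset\mathbb R^3$ with finite total variation $M=\|\xi_0\|$, and $u_0$ is the Biot–Savart velocity of $\omega_0=r\xi_0e_\theta$.

**Theorem 1.1.** *Let $\varepsilon>0$ and $\varepsilon_t=\varepsilon\min(1,\sqrt t)$. Then (1.1) has a global weak solution*
$$u\in C([0,\infty);L^1_{\rm loc})\cap C((0,\infty);L^2_{\rm loc}),$$
*axisymmetric and without swirl, such that for every $t>0$ we have $\xi(t)\in L^1(\mathbb R^3)$ and*
$$\|\xi(t)\|_{L^1}\le M+\varepsilon_t,\qquad \|\xi^\pm(t)\|_{L^1}\le\|\xi_0^\pm\|+\varepsilon_t .$$
*Moreover:*

*(i) if $u_0\in L^2$, then $\|u(t)\|_{L^2}^2\le\|u_0\|_{L^2}^2+\varepsilon_t$, and $u(t)\to u_0$ in $L^2$ as $t\to0$;*

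*(ii) if $\xi_0\in L^p$ for some $p>1$, then $u\in L^\infty(0,T;L^2_{\rm loc})$ for every $T$.*

Part (ii) contains the theorem of [13]. The next result gives the exact energy inequality.

**Theorem 1.2.** *If $u_0\in L^2$, then (1.1) has a global weak solution $u\in C_w([0,\infty);L^2)$, axisymmetric and without swirl, whose vorticity is a Radon measure on $\mathbb R^3$ and which satisfies, for every $t\ge0$,*
$$\|u(t)\|_{L^2}\le\|u_0\|_{L^2},\qquad \int_{\mathbb R^3}\frac{d|\omega(t)|}{r+\sqrt r}\le C\big(M+\|u_0\|_{L^2}\big).$$
*The constant $C$ is absolute.*

**Remark 1.1.** The two theorems give different solutions, and the vorticity bound in Theorem 1.2 is weaker near the axis. We do not claim that these solutions are unique, transport $\xi$, preserve its sign exactly, or are limits of smooth flows. In particular, the question of strong convergence studied in [8, 15] remains open.

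Section 2 contains notation and four lemmas. Section 3 gives a priori estimates for the viscous approximation. Section 4 constructs the velocity fields that remove a Reynolds stress. Both theorems are proved in Section 5.

## 2. Preliminary

We write $y=(r,z)\in\Pi=(0,\infty)\times\mathbb R$, so that $dx=2\pi r\,dy$ for axisymmetric integrands. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and $b(x)=e^{-\langle x\rangle}$. The norm of $L^p(\mathbb R^3)$ is $\|\cdot\|_p$, and $\mathbb P$ is the Leray projection. We write $f\sim g$ if $f-g$ vanishes on divergence-free test fields.

All velocities, forces and stresses below are *equivariant* under rotations about the axis and reflections in planes containing it. For vector fields this means axisymmetric without swirl. Equivariance is preserved by $\mathbb P$ and by convolution with radial kernels.

A *stress* is an equivariant field of symmetric matrices. It has the form $R^\sharp+\mu\,e_\theta\otimes e_\theta$, where $R^\sharp$ acts in the span of $e_r,e_z$. It is *meridional* if $\mu=0$. For $r>0$,
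$$\operatorname{div}R^\sharp=r^{-1}\operatorname{div}_y(rR^\sharp),\qquad \operatorname{div}(\mu\,e_\theta\otimes e_\theta)=-\frac\mu r\,e_r. \tag{2.1}$$

Let $\varpi=1+\lambda/r$. We take $\lambda=1$ for Theorem 1.1 and $\lambda=0$ for Theorem 1.2. Define
$$\|f\|_{p,\varpi}^p=\int\varpi|f|^p\,dx,\qquad \mathcal V(w)=\int(\varpi/r)^{1/2}|\operatorname{curl}w|\,dx,\qquad Y=L^1\big(\varpi\langle x\rangle^{-3}dx\big).$$
The spaces with norms $\|\cdot\|_{p,\varpi}$ are denoted by $L^p_\varpi$. Note that $L^2_\varpi\subset L^2_{\rm loc}\cap Y$.

For $1<p<\infty$ and $-2<a<2(p-1)$, the weight $r^a$ belongs to the Muckenhoupt class $A_p(\mathbb R^3)$. Hence Calderón–Zygmund operators are bounded on $L^p(r^adx)$ [18, Ch. V]. In particular, $\mathbb P$ is bounded on $L^2_\varpi$.

**Definition 2.1.** A *subsolution* on an open interval $I$ is a pair $(u,R)$ such that $u\in C(I;L^2_{\rm loc}\cap Y)$ is divergence-free, $R:I\to L^1_\varpi$ is a piecewise continuous stress, and
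$$\partial_tu+\operatorname{div}(u\otimes u+R)\sim0 .$$
Piecewise continuous means that the discontinuities are locally finite and one-sided limits exist.

**Lemma 2.1.** *Let $\xi$ be a finite axisymmetric measure on $\{r>0\}$ and let $u$ be the Biot–Savart velocity of $r\xi e_\theta$.*

*(i) We have $\|bu\|_{12/7}\le C\|\xi\|$. For $1<p\le 2$ and $L\ge1$,*
$$\|u\|_{L^2(B_L)}\le C_{L,p}\big(\|\xi\|+\|\xi\|_{L^p(B_{2L})}\big).$$

*(ii) If $\|\xi_j\|$ is bounded and $\xi_j\to\xi$ in $\mathcal D'(\{r>0\})$, then $u_j\to u$ in $Y$.*

*(iii) $u$ is the only divergence-free field in $L^1(\langle x\rangle^{-3}dx)$ with vorticity $r\xi e_\theta$.*

**Proof.** Write $u=\int_\Pi K(\cdot,y')\,d\omega^\theta(y')$, where the measure $\omega^\theta$ on $\Pi$ has total variation $\|\xi\|/2\pi$. With $\bar y'=(-r',z')$,
$$|K(y,y')|\le\frac{r'}{4\pi}\int_0^{2\pi}\frac{d\theta'}{|x-x'|^2}=\frac{r'}{2|y-y'|\,|y-\bar y'|}\le\frac1{2|y-y'|}$$
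(compare [11]). The first bound in (i) follows from Minkowski's inequality. For the second, split $\xi$ at $|x|=2L$ and apply Young's inequality in the plane, noting that $2\pi|\omega^\theta|^pdy=r^{p-1}|\xi|^pdx$.

Since $\varpi\langle x\rangle^{-3}dx\le C\langle y\rangle^{-2}dy$, the kernel bound shows that $y'\mapsto K(\cdot,y')$ is continuous from $\Pi$ to $Y$ and tends to zero as $r'\to0$ or $|y'|\to\infty$. This map is therefore a uniform limit of finite sums $\sum\phi_i(y')K_i$ with $\phi_i\in C_c^\infty(\Pi)$ and $K_i\in Y$. This gives (ii).

Finally, a harmonic field in $L^1(\langle x\rangle^{-3}dx)$ vanishes by the mean value property, which gives (iii). ∎

Fix a radial mollifier $\rho_\sigma\ge0$ supported in $B_\sigma$, and let $\Gamma_\sigma=\Delta^{-1}(\delta_0-\rho_\sigma)$. By Newton's theorem, $\Gamma_\sigma$ is supported in $\overline{B_\sigma}$, and $\|\nabla\Gamma_\sigma\|_1\le C\sigma$.

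**Lemma 2.2.** *For a compactly supported force $f$, put $\Phi=\Gamma_\sigma*f$ and $G=\nabla\Phi+\nabla\Phi^T$. Then $f-\rho_\sigma*f\sim\operatorname{div}G$. If $f\in L^1$ is supported in $\{r\ge2\sigma\}$, then*
$$\|G\|_{1,\varpi}\le C\sigma\|f\|_{1,\varpi}.$$

**Proof.** We have $\operatorname{div}G=\Delta\Phi+\nabla\operatorname{div}\Phi$ and $\Delta\Phi=f-\rho_\sigma*f$. The weight $\varpi$ changes by a bounded factor within distance $\sigma$ of any point of the support. ∎

The next lemma provides a substitute for the identity matrix.

**Lemma 2.3.** *There is a smooth meridional stress $N\in L^1(dx)\cap L^1(dx/r)$ with $\operatorname{div}N\sim0$ which is positive definite on the span of $e_r,e_z$ wherever $r>0$.*

**Proof.** Let $h(z)=1/\cosh(z/2)$, so that $|h'|\le h/2$ and $|h''|\le h/4$. Set
$$N_{rr}=r^2e^{-r^2}(8h+3h''),\qquad N_{rz}=-3re^{-r^2}h',\qquad N_{zz}=e^{-r^2}\big[(2+2r^2)h+3r^2h''\big],$$
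and $\mathsf p=e^{-r^2}[(4-8r^2)h-3r^2h'']$. These formulas define smooth fields on $\mathbb R^3$. We compute
$$r^{-1}\partial_r(rN_{rr})+\partial_zN_{rz}=e^{-r^2}\big[(24r-16r^3)h+(6r-6r^3)h''\big]=-\partial_r\mathsf p,$$
$$r^{-1}\partial_r(rN_{rz})=-6(1-r^2)e^{-r^2}h'=-\partial_z(N_{zz}+\mathsf p).$$
Thus $\operatorname{div}N=-\nabla\mathsf p$. Positivity follows from
$$N_{rr}\ge7r^2e^{-r^2}h,\qquad N_{zz}\ge2e^{-r^2}h,\qquad |N_{rz}|\le\tfrac32re^{-r^2}h.\qquad∎$$

**Lemma 2.4.** *For every stress $R\in L^1_\varpi$ there are a meridional stress $P\ge0$ and a stress $E$ such that*
$$\operatorname{div}R\sim\operatorname{div}(P+E),\qquad \|P\|_{1,\varpi}\le C\|R\|_{1,\varpi},\qquad \|E\|_{1,\varpi}\le\tfrac1{16}\|R\|_{1,\varpi}.$$

**Proof.** Write $R+|R|\,\mathrm{Id}=P^0+\mu\,e_\theta\otimes e_\theta$, where $P^0\ge0$ is meridional and $0\le\mu\le2|R|$. It suffices to treat the last term. Partition $\Pi$ into the squares
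$$\mathcal Q=[2^j,2^{j+1})\times[2^jl,2^j(l+1)),\qquad j,l\in\mathbb Z,$$
and let $\mu_{\mathcal Q}=\mu1_{\mathcal Q}$.

Suppose first that $\mathcal Q=[1,2)\times[0,1)$. Apply Lemma 2.2 to $f=-\mu_{\mathcal Q}e_r/r$ with $\sigma\le1/4$. It gives a stress $G_{\mathcal Q}$ with $\|G_{\mathcal Q}\|_1\le C\sigma\|\mu_{\mathcal Q}\|_1$.

The field $\rho_\sigma*f$ is equivariant and has no $z$-component. Hence it equals $-\tilde\mu e_r/r$, where $|\tilde\mu|\le C_\sigma\|\mu_{\mathcal Q}\|_1$. Both $\tilde\mu$ and $G_{\mathcal Q}$ are supported in a fixed compact subset of $\Pi$. With $\mathrm{Id}^\sharp=\mathrm{Id}-e_\theta\otimes e_\theta$, (2.1) gives
$$\rho_\sigma*f=\operatorname{div}(\tilde\mu\,e_\theta\otimes e_\theta)\sim-\operatorname{div}(\tilde\mu\,\mathrm{Id}^\sharp).$$
By Lemma 2.3, the stress
$$P_{\mathcal Q}=C_\sigma'\|\mu_{\mathcal Q}\|_1N-\tilde\mu\,\mathrm{Id}^\sharp$$
is nonnegative for a suitable $C'_\sigma$. Moreover $f\sim\operatorname{div}(P_{\mathcal Q}+G_{\mathcal Q})$.

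In each of the norms $L^1(dx)$ and $L^1(dx/r)$, the size of $P_{\mathcal Q}$ is at most $C_\sigma$ times that of $\mu_{\mathcal Q}$, and the size of $G_{\mathcal Q}$ is at most $C\sigma$ times that of $\mu_{\mathcal Q}$. These statements are invariant under dilations and translations in $z$, so they hold for every square. Sum over $\mathcal Q$ and take $\sigma$ to be a small absolute constant. ∎

## 3. A priori estimates of viscous approximations

In this section $\lambda=1$, and constants may depend on $M$. For $0<\kappa\le1$ put
$$n(t)=\frac{\kappa t^2}{1+t^2},\qquad \nu=n(t)b(x),\qquad \nu_j=\nu+\frac1j .$$
We solve
$$\partial_tv_j+\operatorname{div}(v_j\otimes v_j)+\nabla\mathsf p_j=-\operatorname{curl}(\nu_j\operatorname{curl}v_j),\qquad\operatorname{div}v_j=0. \tag{3.1}$$
If $u_0\in L^2$, the initial value is $e^{\Delta/j}u_0$. Otherwise it is $e^{\Delta/j}$ applied to the velocity of $1_{B_j}\xi_0$. In both cases $v_j(0)$ belongs to every $H^s$.

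The heat semigroup preserves the sign of $\xi$ and does not increase its $L^p$ norms, $1\le p\le\infty$ (see [11], or the computation below). By Lemma 2.1, $v_j(0)\to u_0$ in $Y$.

### 3.1. Weighted estimates

**Proposition 3.1.** *The solutions $v_j$ are global and smooth. For $1<p\le2$,*
$$\|\xi_j^\pm(t)\|_1\le\|\xi_0^\pm\|,\qquad\|v_j(t)\|_2\le\|v_j(0)\|_2,\qquad\|\xi_j(t)\|_p\le e^{Ct}\|\xi_j(0)\|_p. \tag{3.2}$$
*These statements also hold for $\kappa=0$. For $\kappa>0$ and $p_0=96/95$,*
$$\|b^{20}\xi_j(t)\|_2\le Cn^{-6},\qquad\|b^{5/12}\xi_j(t)\|_{p_0}\le Cn^{-1/8},\qquad\|v_j(t)\|_{L^2(B_L)}\le C_Ln^{-1/8}, \tag{3.3}$$
*with constants independent of $j$ and $\kappa$. Moreover, $\nabla\xi_j$ is bounded in $L^2_{\rm loc}((0,\infty)\times\mathbb R^3)$ uniformly in $j$.*

**Proof.** For fixed $j$ the system is uniformly parabolic with smooth bounded coefficients, so it has a local equivariant solution in every $H^s$. We drop the index $j$, so that $\nu$ stands for $\nu_j$ in this proof.

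*Step 1: the basic bounds.* The energy decreases at the rate $2\int\nu|\omega|^2$. The vorticity equation is
$$\partial_t\xi+v\cdot\nabla\xi=\mathcal L(\nu\xi),\qquad\mathcal L=\Delta+\tfrac2r\partial_r.$$
For axisymmetric $f,\phi\ge0$, integration by parts gives
$$\int\phi\,\mathcal Lf\,dx=\int f\big(\Delta\phi-\tfrac2r\partial_r\phi\big)dx-4\pi\int_{\mathbb R}(\phi f)(0,z)\,dz\le\int f\big(\Delta\phi-\tfrac2r\partial_r\phi\big)dx. \tag{3.4}$$
Kato's inequality gives $\partial_t\xi^\pm+v\cdot\nabla\xi^\pm\le\mathcal L(\nu\xi^\pm)$. Using (3.4) with cutoffs $\phi\to1$, we obtain the first bound in (3.2).

Similarly, $f=|\xi|^p$ satisfies
$$\partial_tf+v\cdot\nabla f\le\nu\mathcal Lf+2\nabla\nu\cdot\nabla f+pf\mathcal L\nu. \tag{3.5}$$
When $p=2$, the term $-2\nu|\nabla\xi|^2$ may be added on the right. Since $|\nabla b|+|\nabla^2b|+|\partial_rb|/r\le Cb$, integration gives the last bound in (3.2).

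The stretching term obeys $\int|v_r||\xi||\omega|\le\|v\|_3\|\xi\|_2\|\omega\|_6$. Hence $\|\omega\|_2$ stays bounded on bounded time intervals, and the solution is global, as for the Navier–Stokes equations in [19].

*Step 2: smoothing.* We use a weighted version of Nash's argument (compare [10]). Let $Z=\int b^{39}\xi^2$ and $g=b^{20}\xi$. Multiply (3.5) with $p=2$ by $b^{39}$ and use (3.4) to get
$$Z'+2n\int b^{40}|\nabla\xi|^2\le C\int(1+|v|)\,b^{39}\xi^2 .$$
By Hölder's inequality and Lemma 2.1, the integral on the right satisfies
$$\int(1+|v|)\,b\,|g|^{19/10}|\xi|^{1/10}\le\|(1+|v|)b\|_{12/7}\,\|g\|_6^{19/10}\,\|\xi\|_1^{1/10}\le C\|g\|_6^{19/10}.$$
Sobolev's inequality gives $\|g\|_6^2\le C\int b^{40}|\nabla\xi|^2+CZ$, and $Z$ is bounded by the integral just estimated. Young's inequality therefore yields
$$Z'+n\int b^{40}|\nabla\xi|^2+cn\|g\|_6^2\le Cn^{-19}. \tag{3.6}$$
Also $Z\le\int|g|^{6/5}|\xi|^{4/5}\le C\|g\|_6^{6/5}$. Hence
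$$Z'+cnZ^{5/3}\le Cn^{-19}.$$
Let $t_1=\min(1,t)$, so that $t_1\ge n(t)^{1/2}$. On $[t-t_1/2,t]$ the function $n$ is comparable to $n(t)$. Comparison with the corresponding ordinary differential equation gives
$$Z(t)\le C(nt_1)^{-3/2}+Cn^{-12}\le Cn^{-12}.$$
This is the first bound in (3.3). The second follows from
$$\|b^{5/12}\xi\|_{p_0}\le\|\xi\|_1^{47/48}\|b^{20}\xi\|_2^{1/48},$$
and the third from Lemma 2.1(i). Integrating (3.6) in time gives the gradient bound. ∎

### 3.2. Estimates of the Reynolds stress

**Proposition 3.2.** *There is a subsolution $(v,R)$ on $(0,\infty)$ with $v\in C([0,\infty);Y)$ and $v(0)=u_0$, which satisfies (3.3) and*
$$\|\xi_v^\pm(t)\|_1\le\|\xi_0^\pm\|,\qquad\|R(t)\|_{1,\varpi}\le Cn(t)^{7/8}.$$
*Here $\xi_v=\omega_v^\theta/r$. If $u_0\in L^2$, then $\|v(t)\|_2\le\|u_0\|_2$. If $\xi_0\in L^p$ for some $p>1$, then $v\in L^\infty(0,T;L^2_{\rm loc})$ for every $T$.*

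**Proof.** *Step 1: passage to the limit.* For $\psi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$, (3.1)–(3.3) give
$$\Big|\frac d{dt}\int\omega_j\cdot\psi\Big|\le C_\psi\, n(t)^{-1/4}.$$
The right side is integrable at $t=0$. By the Arzelà–Ascoli theorem and Lemma 2.1(ii), a subsequence of $v_j$ converges in $C([0,T];Y)$, for every $T$, to a field $v$ with $v(0)=u_0$.

By (3.3) and interior elliptic estimates, $v_j$ is bounded in $L^\infty_{\rm loc}((0,\infty);H^1_{\rm loc})$. The convergence therefore also holds in $C((0,\infty);L^2_{\rm loc})$. Thus $v$ solves (3.1) with viscosity $\nu$, and the stated bounds on $v$ follow from Proposition 3.1 and Lemma 2.1(i).

Locally for $t>0$ we have $\omega\in L^2_tH^1_x$ and
$$\partial_t\omega=\Delta(\nu\omega)-\operatorname{curl}(\omega\times v)\in L^2_tH^{-1}_x.$$
Hence $\omega\in C((0,\infty);L^2_{\rm loc})$. It follows that
$$b^{1/2}\xi_v\in C((0,\infty);L^{p_0}),$$
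because the first bound in (3.3) controls a neighborhood of the axis and the second controls infinity.

*Step 2: the stress.* Let $V$ be the Biot–Savart velocity of $\nu\omega$. Then
$$-\operatorname{curl}(\nu\omega)=\Delta V=\operatorname{div}(\nabla V+\nabla V^T),$$
so we take $R=-\nabla V-\nabla V^T$.

Let $f_k=\nu\xi_v1_{\{k-1\le|x|<k\}}$ and let $V_k$ be the velocity of $rf_ke_\theta$. Since $r^{-p_0}\in A_{p_0}$, we have $\|\nabla V_k/r\|_{p_0}\le C\|f_k\|_{p_0}$. Hence
$$\int_{B_{2k}}\varpi|\nabla V_k|\le Ck^4\|f_k\|_{p_0}.$$
The field $rf_ke_\theta$ has mean zero, so $|\nabla V_k(x)|\le Ck^5\|f_k\|_{p_0}|x|^{-4}$ for $|x|\ge2k$. Summing over $k$,
$$\|R\|_{1,\varpi}\le C\sum_kk^5\|f_k\|_{p_0}\le Cn\sum_kk^5e^{-k/2}\|b^{1/2}\xi_v\|_{p_0}\le Cn^{7/8}.$$
This estimate is linear in $\nu\xi_v$, so it also shows that $R$ is continuous in time. ∎

## 4. Estimates of the correcting velocity fields

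In this section $\lambda\in\{0,1\}$, and $C$ denotes absolute constants.

### 4.1. Cancellation of a positive stress

**Proposition 4.1.** *Let $0<\eta\le1/10$, let $J$ be a compact interval, and let $u\in C(J;L^2_{\rm loc}\cap Y)$. Let $P\in L^1_\varpi$ be a time-independent, nonnegative meridional stress, and put $m=\int\varpi\operatorname{tr}P$. Then there are a divergence-free $w\in C(J;L^2_\varpi)$, vanishing at the endpoints of $J$, and a stress $E\in C(J;L^1_\varpi)$ such that*
$$\partial_tw+\operatorname{div}(w\otimes w+u\otimes w+w\otimes u+E-P)\sim0 \tag{4.1}$$
*and, at every time,*
$$\|E\|_{1,\varpi}\le C\eta m,\quad\|w\|_{2,\varpi}^2\le(1+C\eta)m,\quad\int\varpi|u||w|\le\eta m,\quad\mathcal V(w)^2\le C\eta^{-4}m. \tag{4.2}$$

**Proof.** We may assume $m>0$. The main part of $w$ will be a thin jet that runs along finitely many short segments, one at a time.

*Step 1: decomposition into segments.* Fix a smooth $\gamma:[0,1]\to[0,1]$ with
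$$\gamma(0)=0,\quad\gamma(1)=1,\quad\gamma'\in C_c^\infty(0,1),\quad0\le\gamma'\le1+\eta,\quad|\gamma''|\le C/\eta .$$
Put $\bar\gamma=\int_0^1(\gamma')^2\ge1$. For $a\in\Pi$, let $r_a$ be its radial coordinate and $\delta_a$ the uniform probability measure on the corresponding circle. For a unit vector $e$ of the $(r,z)$-plane and small $D>0$, define
$$S_{a,e}=\frac1{\bar\gamma}\int_0^1\gamma'(s)^2\,e\otimes e\;\delta_{a+D\gamma(s)e}\,ds,\qquad\sigma=\eta^2D.$$
Approximating $P$ by simple functions and diagonalizing, we see that it is an $L^1_\varpi$-limit of finite sums $\sum p_l\,e_l\otimes e_l$ with $0\le p_l\in C_c(\Pi)$. As $D\to0$,
$$\int_\Pi(\rho_\sigma*S_{a,e_l})\,p_l(a)\,2\pi r_a\,da\to p_l\,e_l\otimes e_l\quad\text{in }L^1_\varpi.$$
Fix $D$ small and replace these integrals by Riemann sums. We obtain finitely many $q_i>0$, $a_i$ and $e_i$ such that $D\le\eta r_{a_i}/2$ and
$$\Big\|P-\rho_\sigma*\sum_iq_iS_{a_i,e_i}\Big\|_{1,\varpi}\le\eta m,\qquad 0<m_1:=\sum_iq_i\varpi(a_i)\le(1+\eta)m. \tag{4.3}$$
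These choices are now fixed.

*Step 2: the jet.* Divide $J$ into periods of equal length $\tau$, which will be taken small. Divide each period into slots of lengths $\tau_i=\tau q_i\varpi(a_i)/m_1$. Fix an even smooth function $\alpha$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1-\eta]$ and to $0$ on $[1,\infty)$, with $|\alpha'|\le2/\eta$.

Consider the $i$-th slot, starting at time $t'$, and write $a=a_i$, $e=e_i$. Set
$$X(t)=a+D\gamma\Big(\frac{t-t'}{\tau_i}\Big)e,\qquad s=(y-X)\cdot e,\qquad s'=(y-X)\cdot e^\perp,$$
$$\chi=\alpha(s/L)\,\alpha(s'/h),\qquad h=\eta^4L,\qquad\mu=2\pi r_a\int\chi\,dy.$$
The length $L=L_i$ is determined by
$$\bar\gamma\,\varpi(a)\,\mu\,D^2/\tau_i^2=m_1. \tag{4.4}$$
Thus $L$ is proportional to $\tau$, and
$$\varpi(a)\mu|\dot X|^2\le(1+\eta)^2m_1,\qquad\varpi(a)\mu|\ddot X|\le\frac{Cm}{\eta D}. \tag{4.5}$$
Define
$$W=\frac{r_a}r\chi\dot X,\qquad T=\frac{r_a}r\chi\,\dot X\otimes\dot X,\qquad F=\frac{r_a}r\chi\ddot X.$$
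These fields vanish near the ends of each slot, so they are smooth and $\tau$-periodic. By (2.1),
$$\partial_tW+\operatorname{div}T=F.$$
Let a bar over $T$ or $F$ denote the average over a period. Then $\bar F=\operatorname{div}\bar T$. By (4.4), $\bar T$ converges weakly as a measure to $\sum q_iS_{a_i,e_i}$ when $\tau\to0$, with supports in a fixed compact set. Hence, for small $\tau$,
$$\|P-\rho_\sigma*\bar T\|_{1,\varpi}\le2\eta m. \tag{4.6}$$

*Step 3: estimates of the jet.* For small $\tau$ we have $|r/r_a-1|\le\eta$ on the square $|s|,|s'|\le L$. Also $\int\chi(1-\chi)\,dy\le C\eta\int\chi\,dy$ and $\int|\nabla\chi|\,dy\le CL$. So (4.5) gives
$$\|W\|_{2,\varpi}^2\le(1+C\eta)m,\qquad\|T-W\otimes W\|_{1,\varpi}\le C\eta m, \tag{4.7}$$
$$\mathcal V(W)^2\le C\varpi(a)r_a|\dot X|^2L^2\le C\eta^{-4}m. \tag{4.8}$$

To compare $W$ with $\mathbb PW$, let
$$\psi=r_a|\dot X|\,\alpha(s/L)\int_{-\infty}^{s'}\big[\alpha(\zeta/h)-\eta^4\alpha(\zeta/L)\big]d\zeta,\qquad\tilde W=r^{-1}\big(\partial_{s'}\psi\;e-\partial_s\psi\;e^\perp\big).$$
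The field $\tilde W$ is divergence-free in $\mathbb R^3$ and supported in the same square, where $|W-\tilde W|\le C\eta^3|\dot X|$. Therefore
$$\|\mathbb PW-W\|_{2,\varpi}^2\le C\|W-\tilde W\|_{2,\varpi}^2\le C\eta^6\varpi(a)r_a|\dot X|^2L^2\le C\eta^2m. \tag{4.9}$$

*Step 4: the temporal corrector.* By (4.5), $\|F\|_{1,\varpi}\le Cm/(\eta D)$. Lemma 2.2 gives
$$F-\rho_\sigma*F\sim\operatorname{div}G,\qquad\|G\|_{1,\varpi}\le C\eta m.$$
Put
$$B(t)=-\int_{\min J}^t\rho_\sigma*(F-\bar F)\,dt',\qquad w=\mathbb P(W+B).$$
The field $B$ vanishes at the ends of every period and is supported in a fixed compact subset of $\{r>0\}$. It is $O(\tau)$ in every $C^k_x$, since $\sigma$ and the bound on $F$ do not depend on $\tau$. Thus $\mathcal V(B)=O(\tau)$ and $|\mathbb PB|\le O(\tau)\langle x\rangle^{-3}$. With (4.7)–(4.9), this gives the two bounds on $w$ alone in (4.2), as well as
$$\|T-w\otimes w\|_{1,\varpi}\le C\eta m.$$
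Moreover $\partial_tw+\operatorname{div}(T-G-\rho_\sigma*\bar T)\sim0$. So (4.1) holds with
$$E=(T-w\otimes w)-G+(P-\rho_\sigma*\bar T)-u\otimes w-w\otimes u.$$
This stress is continuous in $L^1_\varpi$, because $\langle x\rangle^3w\in C(J;L^\infty)$ and $u\in C(J;Y)$.

*Step 5: interaction with $u$.* The set $u(J)$ is compact in $L^2_{\rm loc}$, and $X(t)$ stays in a fixed compact subset of $\Pi$. We can therefore fix $d>0$, independent of $\tau$, such that the integral of $\varpi|u||w|$ over the tube $\{|y-X(t)|<d\}$ is at most $\eta m/2$ for all $t$. Here we use the Cauchy–Schwarz inequality and the bound on $\|w\|_{2,\varpi}$.

Outside this tube, and for $L<d/4$, the kernel of $\mathbb P$ gives
$$|\mathbb PW|\le C_d\|W\|_1\langle x\rangle^{-3},\qquad\|W\|_1=\mu|\dot X|=O(\tau).$$
The remaining integral is thus $O(\tau)\sup_J\|u\|_Y$. For small $\tau$ we obtain $\int\varpi|u||w|\le\eta m$. Together with (4.6), this also gives the bound on $E$. ∎

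### 4.2. Removal of an arbitrary stress

**Proposition 4.2.** *Let $(v,R)$ be a subsolution on $I$ with $\|R(t)\|_{1,\varpi}\le\delta(t)$, where $\delta$ is continuous and positive. Then there is a divergence-free $w\in C(I;L^2_\varpi)$ such that $u=v+w$ solves the Euler equations on $I$ and*
$$\|w(t)\|_{2,\varpi}^2+\mathcal V(w(t))^2\le C\delta(t),\qquad\|u(t)\|_2^2\le\|v(t)\|_2^2+C\delta(t).$$
*The vorticity of $w(t)$ is a function. We may require $w$ to vanish on any given locally finite subset of $I$.*

**Proof.** Choose a locally finite partition of $I$ into compact intervals $J$, whose endpoints include the given subset and the jumps of $R$. Take it so fine that $\max_J\delta\le2\min_J\delta$ and $\|R(t)-R_J\|_{1,\varpi}\le\delta(t)/8$ inside $J$, where $R_J$ is a value of $R$ there.

Lemma 2.4 gives $\operatorname{div}R_J\sim\operatorname{div}(P_J+E_J)$ with $\|P_J\|_{1,\varpi}\le C\delta(t)$ and $\|E_J\|_{1,\varpi}\le\delta(t)/8$. Apply Proposition 4.1 to $v$ and $P_J$. Take $\eta$ to be an absolute constant so small that the resulting error $E$ has norm at most $\delta(t)/4$.

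The perturbations vanish at the endpoints of the intervals, so they join to a continuous field $w_0$. The pair
$$v_1=v+w_0,\qquad R_1=R-R_J+E_J+E$$
is a subsolution on $I$. By (4.2),
$$\|R_1\|_{1,\varpi}\le\delta/2,\qquad\|w_0\|_{2,\varpi}^2+\mathcal V(w_0)^2\le C\delta,\qquad\|v_1\|_2^2\le\|v\|_2^2+C\delta .$$
Repeat this step with $2^{-q}\delta$ in place of $\delta$, for $q=1,2,\dots$. The series $w=\sum w_q$ converges in $L^2_\varpi$ and in $\mathcal V$, locally uniformly in time, while $R_q\to0$. We can therefore pass to the limit in the equation and sum the estimates. ∎

## 5. Global existence of weak solutions

### 5.1. Arbitrary measures

**Proof of Theorem 1.1.** Take $\lambda=1$. Apply Proposition 4.2 to the subsolution of Proposition 3.2, with $\delta=Cn^{7/8}$. Since $(\varpi/r)^{1/2}\ge1/r$, the resulting solution $u=v+w$ satisfies
$$\|w(t)\|_2+\|\operatorname{curl}w(t)/r\|_1\le Cn(t)^{7/16},\qquad\|u(t)\|_2^2\le\|v(t)\|_2^2+Cn(t)^{7/8}.$$
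Because $n(t)\le\kappa\min(1,t)^2$, a small $\kappa$ gives all the stated inequalities, and (ii) follows from Proposition 3.2.

We have $u(t)\to u_0$ in $L^1_{\rm loc}$ as $t\to0$. By (3.3), $\|u(t)\|_{L^2(B_L)}^2\le C_{L,\kappa}t^{-1/2}$ for $t\le1$, which is integrable. The equation on $(0,\infty)$ therefore implies the identity in Definition 1.1.

If $u_0\in L^2$, then $u(t)\rightharpoonup u_0$ and $\limsup_{t\to0}\|u(t)\|_2\le\|u_0\|_2$. Hence the convergence is strong. ∎

### 5.2. The energy inequality

From now on $\lambda=0$ and $A=\|u_0\|_2^2\in(0,\infty)$; the case $u_0=0$ is trivial. A *relaxed solution* is a pair $(U,Q)$ with the following properties:

- $U$ is divergence-free, weakly continuous in $L^2$, and $\|\xi_U(t)\|\le M$ for all $t$.
- $Q(t)$ is a weak-* measurable, measure-valued stress with $Q(t)\ge U(t)\otimes U(t)$ for a.e. $t$.
- $\partial_tU+\operatorname{div}Q\sim0$, and the energy $\mathcal E(t)=\int\operatorname{tr}Q(t)$ is essentially bounded.

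Every divergence-free equivariant datum $U_s\in L^2$ with $\|\xi_{U_s}\|\le M$ gives rise to a relaxed solution on $[s,\infty)$ with $\mathcal E\le\|U_s\|_2^2$. Indeed, take a weak limit of $(v_j,v_j\otimes v_j)$, where $v_j$ solves (3.1) with $\kappa=0$, and use (3.2).

Let $\mathcal S$ be the set of relaxed solutions on $[0,\infty)$ with $U(0)=u_0$ and $\mathcal E\le A$. It is closed under countable convex combinations, by Jensen's inequality. It is also sequentially compact, with $U$ converging in $C_w([0,T];L^2)$ and $Q$ converging weak-*. Upper bounds for $\mathcal E$ on time intervals pass to these limits.

**Lemma 5.1.** *For $(U,Q)\in\mathcal S$ there is a stress $H\in C([0,\infty);L^1)$ such that $U(t)-u_0\sim\operatorname{div}H(t)$ for all $t$.*

**Proof.** The measure $\Sigma(t)=\int_0^tQ$ is nondecreasing in $t$ and Lipschitz in total variation. We have
$$U-u_0+\operatorname{div}\Sigma+\nabla\mathsf p=0,\qquad\mathsf p=(-\Delta)^{-1}\operatorname{div}\operatorname{div}\Sigma .$$
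The function $\mathsf p$ is the divergence of the convolution of $\Sigma$ with a kernel of size $|x|^{-2}$. Hence $\mathsf p\in C_tW^{-1,5/4}_{\rm loc}$.

Let $(\zeta_l)_{l\ge1}$ be a locally finite partition of unity by radial test functions. Then
$$\operatorname{div}(\zeta_l\Sigma)\sim f_l:=-\zeta_l(U-u_0)+\mathsf p\nabla\zeta_l+\Sigma\nabla\zeta_l .$$
The force $f_l$ is compactly supported. It belongs to $C_tW^{-1,5/4}$, since compactly supported measures embed in this space and the embedding of $L^2$ is locally compact.

Lemma 2.2 gives a stress $G_l$, supported in a fixed ball, with
$$\operatorname{div}(\zeta_l\Sigma)\sim\operatorname{div}\big(\rho_\sigma*(\zeta_l\Sigma)+G_l\big).$$
By the elliptic estimate for $\Delta\Phi=f_l-\rho_\sigma*f_l$, we have $G_l\in C_tL^{5/4}$ and
$$\|G_l\|_1\le C_l\|f_l-\rho_\sigma*f_l\|_{W^{-1,5/4}}.$$
Choose $\sigma=\sigma_l$ so that this is at most $2^{-l}$ for $t\le l$, and set
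$$H=-\sum_l\big(\rho_{\sigma_l}*(\zeta_l\Sigma)+G_l\big).$$
The series converges in $C([0,T];L^1)$, because $0\le\Sigma(t)\le\Sigma(T)$ for $t\le T$. ∎

**Lemma 5.2.** *Let $(U,Q)\in\mathcal S$, let $I\subset(0,\infty)$ be an open interval, and let $0<g\le d$. Suppose that $\|U\|_2^2\ge A-d$ on $I$ and that $\mathcal E\le A-g$ a.e. on $I$. Then there is a solution $u\in C(I;L^2)$ of the Euler equations with*
$$\|u(t)\|_2^2\le A,\qquad\int\frac{d|\omega(t)|}{r+\sqrt r}\le C\big(M+d^{5/2}g^{-2}\big),$$
*whose weak limits at the finite endpoints of $I$ are the values of $U$.*

**Proof.** *Step 1: regularization.* Let $0<\beta\le g$. Take a locally finite partition of unity $\chi_j\in C_c^\infty(I)$. Let the subscript $j$ on $U$, $Q$, $H$ denote mollification in time and space at a scale $\ell_j<\operatorname{dist}(\operatorname{supp}\chi_j,\partial I)$. Define
$$v^0=\sum\chi_jU_j,\qquad v=v^0+\sum\chi_j(u_0-\rho_{\ell_j}*u_0),\qquad P=\sum\chi_jQ_j-v^0\otimes v^0 .$$
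By Jensen's inequality $P\ge0$, and $\|v^0\|_2^2+\int\operatorname{tr}P\le A-g$.

Since $v=u_0+\sum\chi_j(U-u_0)_j$ and $\sum\chi_j'=0$, Lemma 5.1 gives
$$\partial_tv+\operatorname{div}\sum\chi_jQ_j\sim\sum\chi_j'\big[(U-u_0)_j-(U-u_0)\big]\sim\operatorname{div}\sum\chi_j'(H_j-H).$$
Hence $(v,P+E^0)$ is a subsolution, where
$$E^0=v^0\otimes v^0-v\otimes v-\sum\chi_j'(H_j-H).$$
Here $v\in C(I;L^2)$ and $P,E^0\in C(I;L^1)$. Also $\|\xi_v\|\le CM$, because $\rho_\ell*r^{-1}\le Cr^{-1}$.

Fix a norm that metrizes the weak topology on bounded subsets of $L^2$. By choosing the $\ell_j$ small, we can make the following three quantities smaller than any given positive continuous function on $I$:

- the distance from $v^0(t)$ to $U(t)$ in that norm;
- $\|v(t)-v^0(t)\|_2$;
- $\|E^0(t)\|_1$.

The $L^2$ norm is weakly lower semicontinuous, and $U$ maps compact intervals to weakly compact sets. We can therefore arrange that $\|v^0\|_2^2\ge A-d-\beta$. Thus we may assume
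$$\|v\|_2^2+\int\operatorname{tr}P\le A-g+\beta,\qquad\int\operatorname{tr}P\le2d,\qquad\|E^0\|_1\le\beta, \tag{5.1}$$
and that $v(t)-U(t)\rightharpoonup0$ at the finite endpoints of $I$.

*Step 2: cancellation of $P$.* Choose a locally finite partition of $I$ into compact intervals $J$ on which $\|P(t)-P_J\|_1\le\beta$, where $P_J$ is a value of $P$ on $J$. Write $P_J=P_J^\sharp+\mu\,e_\theta\otimes e_\theta$, so that $\mu\ge0$, and set
$$\hat P_J=P_J^\sharp+\hat\mu\,e_r\otimes e_r,\qquad\hat\mu(r,z)=\frac1r\int_r^\infty\mu(s,z)\,ds.$$
By Fubini's theorem, $\int\hat\mu\,dx=\int\mu\,dx$. Moreover, for every equivariant test field $\varphi$,
$$\int\hat\mu\,\partial_r\varphi_r\,dx=\int\mu\,\frac{\varphi_r}r\,dx,$$
since $\varphi_r$ vanishes on the axis. So $\hat P_J$ is meridional and nonnegative, and it has the same divergence and the same total trace as $P_J$.

Apply Proposition 4.1 to $v$ and $\hat P_J$ on each $J$, with a parameter $\eta$ to be chosen. By (4.2) and (5.1), we obtain a subsolution $(v+w,R')$ on $I$ with
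$$\|R'\|_1\le C(\beta+\eta d),\qquad\|v+w\|_2^2\le A-g+C(\beta+\eta d),\qquad\mathcal V(w)^2\le C\eta^{-4}d.$$

*Step 3: conclusion.* Apply Proposition 4.2 with the constant $\delta=C(\beta+\eta d)$, leaving the velocity unchanged at the endpoints of the intervals $J$. This gives a solution $u$ with
$$\|u\|_2^2\le A-g+C(\beta+\eta d),\qquad\mathcal V(u-v)^2\le C(\eta^{-4}d+\beta).$$
Take $\beta=cg$ and $\eta=cg/d$ with a small absolute constant $c$. Then $\|u\|_2^2\le A$, and
$$\int\frac{d|\omega|}{r+\sqrt r}\le\|\xi_v\|+\mathcal V(u-v)\le C\big(M+d^{5/2}g^{-2}\big).$$
As a solution with bounded energy, $u$ is Lipschitz in time when tested against any divergence-free test field. It therefore has weak limits at the finite endpoints of $I$. Since $u=v$ along sequences of times tending to these endpoints, the limits are the values of $U$. ∎

It remains to find a relaxed solution for which $d^5g^{-4}$ stays bounded.

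**Proof of Theorem 1.2.** Set $t_0=\infty$ and, for $k\ge1$,
$$t_k=\inf\big\{s\ge0:\ \|U(s)\|_2^2<(1-2^{-k})A\ \text{ for some }(U,Q)\in\mathcal S\big\},$$
with $\inf\emptyset=\infty$. The sequence $t_k$ is nonincreasing. Let $t_*$ be its limit.

Suppose $t_k<\infty$. Choose times $s$ in the above set that tend to $t_k$. At each such time, continue the corresponding element of $\mathcal S$ by a relaxed solution with $\mathcal E\le\|U(s)\|_2^2$. By compactness we obtain $(U^k,Q^k)\in\mathcal S$ with
$$\mathcal E^k(t)\le(1-2^{-k})A\quad\text{for a.e. }t>t_k.$$
If $t_k=\infty$, let $(U^k,Q^k)$ be any element of $\mathcal S$. Define
$$(U,Q)=\sum_{k\ge1}\frac{(U^k,Q^k)}{k(k+1)}\in\mathcal S.$$

For $t<t_*$ we have $\|U(t)\|_2^2=A$. This forces $Q=U\otimes U$ a.e., so $U$ solves the Euler equations on $(0,t_*)$.

On $I_k=(t_k,t_{k-1})$, the definition of $t_{k-1}$ and the choice of $(U^k,Q^k)$ show that the hypotheses of Lemma 5.2 hold with
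$$d_k=2^{1-k}A,\qquad g_k=\frac{2^{-k}A}{k(k+1)}.$$
For these values,
$$d_k^5g_k^{-4}=2^{1-k}\big(2k(k+1)\big)^4A\le CA,$$
uniformly in $k$. Let $u$ be the solution given by Lemma 5.2 on each nonempty $I_k$, and set $u=U$ at all other times. Both estimates of the theorem then hold for every $t$.

Finally, let $\varphi$ be a divergence-free test field. The function $t\mapsto\int u\cdot\varphi$ is Lipschitz on the closures of $(0,t_*)$ and of each $I_k$, with a common constant, and its derivative there is $\int u\otimes u:\nabla\varphi$ a.e. If $t_*<\infty$, the function is also continuous at $t_*$, because $u(t_k)=U(t_k)$ and $U$ is weakly continuous. It is therefore Lipschitz on $[0,\infty)$, with the same derivative. Since $u(0)=u_0$, the field $u$ is weakly continuous in $L^2$ and is a global weak solution of (1.1). ∎
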